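\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\SPEX}{\mathrm{SPEX}_{\mathcal{P}}}

\begin{document}

\title{\bf A short proof of the structural theorem for spectral extremal planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract}
Which planar graphs of order $n$ have the largest spectral radius when a subgraph $F$ is forbidden? In 2024, Wang, Huang and Lin [arXiv:2402.16419] showed that if $F$ is not a subgraph of $K_{2,n-2}$, then every connected extremal graph contains $K_{2,n-2}$, provided that $n\geq 2.67\times 9^{17}$ and $|V(F)|\leq 0.9n$. In this paper, we give a short, self-contained proof of their theorem. All structural estimates come from one inequality, obtained by integrating Euler's edge bounds over the level sets of an eigenvector. Moving a single vertex then finishes the proof, with no case analysis. The argument needs only $n\geq 4\times 10^4$ and $|V(F)|\leq n-13\sqrt n$, and it does not assume connectedness. We also show that the term $13\sqrt n$ is best possible up to its constant factor.

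\section{Introduction}

All graphs here are finite and simple. We call a graph \textit{$F$-free} when none of its subgraphs is isomorphic to $F$. The Tur\'an problem asks how many edges an $F$-free graph of order $n$ can have. Dowden \cite{Dow16} restricted this question to planar graphs. In the spectral version, studied systematically by Nikiforov \cite{Nik10}, one maximizes instead the \textit{spectral radius} $\rho(G)$, which is the largest eigenvalue of the adjacency matrix $A(G)$.

Write $G+H$ for the join of $G$ and $H$. Boots and Royle \cite{BR91} and Cao and Vince \cite{CV93} conjectured that $K_2+P_{n-2}$ has larger spectral radius than any other planar graph of order $n\geq 9$. Ellingham and Zha \cite{EZ00} obtained the general bound $2+\sqrt{2n-6}$. The conjecture was proved for large $n$ by Tait and Tobin \cite{TT17}, for $n\geq 4.5\times10^6$ by Zhai, Fang and Lin \cite{ZFL26}, and in full by Liu, Ning and Wang \cite{LNW26}. The last proof relies on the extremal graph being a triangulation, which need not be true once a subgraph is forbidden.

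Let $\SPEX(n,F)$ consist of the $F$-free planar graphs of order $n$ whose spectral radius is largest. To determine this set, one usually begins by showing that its members contain $K_{2,n-2}$. Fang, Lin and Shi \cite{FLS23} did so when $F$ is a subgraph of $2K_1+P_{n/2}$ but not of $K_{2,n-2}$, and $n\geq\max\{2.16\times10^{17},2|V(F)|\}$. Wang, Huang and Lin \cite[Theorem 1.1]{WHL24} then treated every planar $F$ that is not a subgraph of $K_{2,n-2}$, and applied their theorem to wheels, friendship graphs and matchings. It has since been used for other forbidden graphs \cite{LLYC26,YLM25}. Versions for cycles, valid for $n\geq1.8\times10^{17}$, were given by Xu, Lin and Fang \cite{XLF25} and by Zhang \cite{Zha26}. We prove the theorem of Wang, Huang and Lin in the following stronger form.

\begin{thm}\label{thm::1}
Let $n\geq 4\times10^4$, and let $F$ be a graph with $|V(F)|\leq n-13\sqrt n$ that is not a subgraph of $K_{2,n-2}$. Take any $G\in\SPEX(n,F)$, and let $X=(x_v:v\in V(G))^T$ be a nonnegative eigenvector for $\rho(G)$ with largest entry $1$.
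\begin{enumerate}[(i)]
\item Some two vertices $u',u''$ have common neighborhood $R=V(G)\setminus\{u',u''\}$ and satisfy $x_{u'}=x_{u''}=1$. Thus $G$ contains $K_{2,n-2}$ and is connected.
\item Either $G[R]$ is a disjoint union of paths, or $G[R]\cong C_{n-2}$ and $u'u''\notin E(G)$.
\end{enumerate}
\end{thm}

The theorem in \cite{WHL24} draws the same conclusions for connected $G$ and planar $F$ when $n\geq\max\{2.67\times9^{17},\frac{10}{9}|V(F)|\}$. It is contained in Theorem \ref{thm::1}, because $13\sqrt n<n/10$ for $n\geq4\times10^4$.

Our proof keeps the two-stage plan of Tait and Tobin \cite{TT17}: find two vertices adjacent to almost all others, and then reattach an exceptional vertex of small degree to them. In \cite{FLS23,WHL24,XLF25,Zha26}, the first stage splits the vertices according to fixed cut-offs for the entries of $X$ and proceeds through a chain of estimates. We replace this chain by Lemma \ref{lem::1}, which uses all cut-offs at once through the standard layer-cake formula. Its error term is a multiple of the sum of the entries of $X$, a quantity that is also compared with the largest entries in \cite{LNW26}.

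In the second stage we borrow two ideas from \cite{WHL24}. One is to delete an edge between two vertices of low degree to make room, and the other is the substitution argument for $F$-freeness. The cyclic picture of a plane $K_{2,m}$ is also standard in this area (see, for example, \cite{Zha26}). The difference is that we move only one vertex and reset its entry in the test vector. No lower bound on its old entry is then needed, and the case analysis of \cite{WHL24} disappears. Our only tools are the Perron--Frobenius theorem, the Rayleigh principle and elementary facts about plane graphs.

The bound on $|V(F)|$ in Theorem \ref{thm::1} cannot be relaxed much.

\begin{thm}\label{thm::2}
Let $n\geq4\times10^4$ and $n-\frac12\sqrt n\leq k\leq n$. The planar graph $F=K_2+(k-2)K_1$ has order $k$ and is not a subgraph of $K_{2,n-2}$, yet no member of $\SPEX(n,F)$ contains $K_{2,n-2}$.
\end{thm}

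\section{Key Lemmas}\label{sec::2}

Throughout this section, $G$ is a planar graph of order $n\geq 2$ with vertex set $V$. We write $N(v)$ and $d(v)$ for the neighborhood and degree of $v$, and put $d_S(v)=|N(v)\cap S|$. For disjoint $S,T\subseteq V$, let $e(S)$ count the edges inside $S$ and $e(S,T)$ the edges between $S$ and $T$. Euler's formula gives
\begin{equation}\label{equ::1}
e(S)\leq 3|S|\quad\text{and}\quad e(S,T)\leq 2(|S|+|T|).
\end{equation}
It also shows that $G$ is $K_{3,3}$-free, and that every nonempty $S\subseteq V$ has a vertex $v$ with $d_S(v)\leq5$.

Let $X$ be a nonnegative eigenvector for $\rho:=\rho(G)$ with largest entry $1$, so that $\rho x_v=\sum_{w\in N(v)}x_w$ for all $v$. Choose distinct vertices $u',u''$ carrying the two largest entries, with $x_{u'}=1$, and set
$$
\alpha=x_{u'}+x_{u''}\leq 2,\qquad \sigma=\sum_{v\in V}x_v,\qquad R=N(u')\cap N(u''),\qquad W=V\setminus(R\cup\{u',u''\}).
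$$

\begin{lem}\label{lem::1}
Every $T\subseteq V$ satisfies $\rho\sum_{v\in T}x_v\leq\alpha|T|+8\sigma$.
\end{lem}

\begin{proof}
For every $S\subseteq V$,
\begin{equation}\label{equ::2}
\sum_{v\in T}d_S(v)\leq\min\{|S|,2\}\,|T|+8|S|.
\end{equation}
This is trivial if $|S|\leq1$. Otherwise it follows from \eqref{equ::1}, as the left side is at most $e(S,T\setminus S)+2e(S)\leq 2(|S|+|T|)+6|S|$.

Apply \eqref{equ::2} to $S_t=\{w\in V:x_w>t\}$ and integrate over $0\leq t\leq1$. A vertex $w$ belongs to $S_t$ exactly when $t<x_w$, and $\min\{|S_t|,2\}=|S_t\cap\{u',u''\}|$. Hence
$$
\int_0^1 d_{S_t}(v)\,dt=\sum_{w\in N(v)}x_w=\rho x_v,\qquad
\int_0^1\min\{|S_t|,2\}\,dt=\alpha,\qquad
\int_0^1|S_t|\,dt=\sigma,
$$
and the lemma follows.
\end{proof}

We now take $T$ to be first the whole vertex set and then a neighborhood.

\begin{lem}\label{lem::2}
Suppose that $n\geq4\times10^4$ and $\rho\geq\sqrt{2n-4}$. Then $\alpha>1.9$ and $|R|\geq n-13\sqrt n$. Moreover, every $w\notin\{u',u''\}$ has $d_R(w)\leq2$ and $x_w<0.1$.
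\end{lem}

\begin{proof}
Note that $\sqrt n\geq200$, so $\rho-8\geq1.4\sqrt n-8\geq\frac43\sqrt n$. Lemma \ref{lem::1} with $T=V$ gives $(\rho-8)\sigma\leq2n$, whence $8\sigma\leq12\sqrt n$. Lemma \ref{lem::1} with $T=N(u)$ now gives
\begin{equation}\label{equ::3}
(2n-4)x_u\leq\rho^2x_u\leq\alpha\,d(u)+12\sqrt n\qquad\text{for every }u\in V.
\end{equation}

At $u=u'$, this yields $2n-4\leq\alpha n+12\sqrt n$, so $\alpha>1.9$. Adding \eqref{equ::3} for $u'$ and $u''$ and dividing by $\alpha$, we obtain
$$
|R|\geq d(u')+d(u'')-n\geq n-4-\frac{24\sqrt n}{\alpha}\geq n-13\sqrt n.
$$
Finally, let $w\notin\{u',u''\}$. Three neighbors of $w$ in $R$ would form a $K_{3,3}$ with $u',u'',w$. Thus $d_R(w)\leq2$, and so $d(w)\leq2+13\sqrt n$. By \eqref{equ::3},
$$
x_w\leq\frac{38\sqrt n+4}{2n-4}\leq\frac{0.19n+4}{2n-4}<0.1.\qedhere
$$
\end{proof}

The last lemma does not involve $X$, and holds for any two vertices $u',u''$. In it, $G-ab$ means $G$ itself if $a$ and $b$ are not adjacent.

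\begin{lem}\label{lem::3}
Suppose that $m:=|R|\geq3$.
\begin{enumerate}[(i)]
\item $G[R]$ is a spanning subgraph of a cycle $C_m$, and a proper one if $u'u''\in E(G)$.
\item If $m>3|W|$, then there are distinct $a,b\in R$, both of degree at most $4$, such that $G-ab$ stays planar when a new vertex with neighborhood $\{u',u''\}$ is added.
\end{enumerate}
\end{lem}

\begin{proof}
Draw $G$ on the sphere. The $m$ paths $u'ru''$ with $r\in R$ cut the sphere into open discs $Q_1,\ldots,Q_m$. Label $R=\{r_1,\ldots,r_m\}$ so that $Q_i$ is bounded by the cycle $u'r_iu''r_{i+1}$, with indices modulo $m$. Each vertex of $W$, and the interior of each edge not on these paths, lies in a single disc.

(i) An edge of $G[R]$ lying in $Q_i$ can only be the diagonal $r_ir_{i+1}$. If $u'u''$ is an edge, then it is the other diagonal of some $Q_i$. The two diagonals would cross, so $r_ir_{i+1}\notin E(G)$ for that $i$.

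(ii) Of the $m$ triples $(Q_{i-1},Q_i,Q_{i+1})$, at most $3|W|$ contain a vertex of $W$. Choose one that does not, and put $a=r_i$ and $b=r_{i+1}$. Then $N(a)\subseteq\{u',u'',r_{i-1},b\}$ and $N(b)\subseteq\{u',u'',a,r_{i+2}\}$. In $G-ab$, the disc $Q_i$ contains nothing except possibly the edge $u'u''$. So a new path of length two from $u'$ to $u''$ can be drawn in it.
\end{proof}

\section{The structural theorem for $F$-free planar graphs}\label{sec::3}

\begin{proof}[Proof of Theorem \ref{thm::1}]
We use the notation of Section \ref{sec::2}. The graph $K_{2,n-2}$ is planar and $F$-free, so $\rho\geq\rho(K_{2,n-2})=\sqrt{2n-4}>280$. Lemma \ref{lem::2} therefore applies, and gives $|R|\geq|V(F)|$ and $|R|\geq n-13\sqrt n>39\sqrt n>3|W|$.

Suppose that $W\neq\emptyset$, and choose $v\in W$ with $d_W(v)\leq5$. This vertex has at most one neighbor in $\{u',u''\}$ and, by Lemma \ref{lem::2}, at most seven other neighbors, each with entry below $0.1$. Hence $\rho x_v\leq1.7$. Take $a,b$ from Lemma \ref{lem::3} (ii). Their degrees are at most $4$, so $x_a,x_b\leq4/\rho$.

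Form $G'$ from $G-ab$ by deleting all edges at $v$ and then joining $v$ to $u'$ and $u''$. By Lemma \ref{lem::3} (ii), $G'$ is planar. It is also $F$-free. Indeed, $G'-v$ is a subgraph of $G$, so a copy of $F$ in $G'$ must use $v$. As $|V(F)|\leq|R|$ and $v\notin R$, this copy misses some $r\in R$. Since $r$ is adjacent to both neighbors of $v$, replacing $v$ by $r$ gives a copy of $F$ in $G'-v$, which is impossible.

Let $Y$ be obtained from $X$ by changing the entry at $v$ to $\alpha/\rho$. We have $X^TA(G)X=\rho X^TX$, and the old edges at $v$ contribute $2\rho x_v^2$ to this sum. Therefore
$$
Y^TA(G')Y\geq\rho X^TX-2\rho x_v^2-2x_ax_b+\frac{2\alpha^2}{\rho}
\qquad\text{and}\qquad
Y^TY=X^TX-x_v^2+\frac{\alpha^2}{\rho^2}.
$$
It follows that
$$
\rho\left(Y^TA(G')Y-\rho\,Y^TY\right)\geq\alpha^2-(\rho x_v)^2-2\rho x_ax_b\geq1.9^2-1.7^2-\frac{32}{280}>0.
$$
By the Rayleigh principle, $\rho(G')>\rho$, although $G$ is extremal. This contradiction shows that $W=\emptyset$, that is, $R=V(G)\setminus\{u',u''\}$.

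Subtracting the eigenvalue equations at $u'$ and $u''$ now gives $(\rho+\varepsilon)(x_{u'}-x_{u''})=0$, where $\varepsilon=1$ if $u'u''\in E(G)$ and $\varepsilon=0$ otherwise. Thus $x_{u''}=x_{u'}=1$, which proves (i). Statement (ii) is Lemma \ref{lem::3} (i) with $m=n-2$.
\end{proof}

\section{Proof of Theorem \ref{thm::2}}\label{sec::4}

The graph $F$ contains a triangle, so it is not a subgraph of $K_{2,n-2}$. Let $G$ be an $F$-free planar graph of order $n$ in which two vertices $u',u''$ have $n-2$ common neighbors. As $G$ is $F$-free, $u'u''\notin E(G)$. By Lemma \ref{lem::3} (i), $G$ is a subgraph of $2K_1+C_{n-2}$. The spectral radius of the latter graph is the positive root of $\lambda(\lambda-2)=2(n-2)$, so $\rho(G)\leq1+\sqrt{2n-3}$.

Now let $H=(K_2+P_{k-3})\cup(n-k+1)K_1$. This planar graph of order $n$ is $F$-free, since $F$ is connected and each component of $H$ has fewer than $k$ vertices. Consider the unit vector with entries $1/2$ on $K_2$, $1/\sqrt{2k-6}$ on $P_{k-3}$, and $0$ elsewhere. The Rayleigh principle gives
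$$
\rho(H)\geq\frac32+\sqrt{2k-6}-\frac1{k-3}>1.4+\sqrt{2k-6}.
$$
Since $2n-2k\leq\sqrt n$ and $\sqrt{2k-6}\geq1.4\sqrt n$, we have
$$
\sqrt{2n-3}-\sqrt{2k-6}\leq\frac{\sqrt n+3}{2.8\sqrt n}<0.4.
$$
Hence $\rho(H)>1+\sqrt{2n-3}\geq\rho(G)$, and so $G\notin\SPEX(n,F)$.\qed

\end{document}
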